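# The bandwidth theorem for degenerate graphs in locally dense hosts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Staden and Treglown proved that a locally dense $n$-vertex graph with minimum degree at least $(1/2+\eta)n$ contains every $n$-vertex graph of bounded maximum degree and bandwidth $o(n)$. We replace bounded maximum degree by bounded degeneracy and maximum degree $o(n/\log n)$. This degree bound is best possible. The result holds in all locally dense inseparable graphs. The same proof extends the Bandwidth Theorem of Böttcher, Schacht and Taraz to this class of graphs, answering two questions of Böttcher, Taraz and Würfl.

## 1. Introduction

A graph $H$ has *bandwidth* at most $h$ if its vertices can be ordered so that adjacent vertices are at most $h$ positions apart. It is *$D$-degenerate* if its vertices can be ordered so that each has at most $D$ earlier neighbours. An $n$-vertex graph $G=(V,E)$ is

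- *$(\rho,d)$-dense* if $e(X)\ge d\binom{|X|}{2}-\rho n^2$ for all $X\subseteq V$;
- *$\mu$-inseparable* if $e(X,V\setminus X)\ge\mu|X|(n-|X|)$ for all $X\subseteq V$.

If $\delta(G)\ge(1/2+\mu)n$, then $G$ is $\mu$-inseparable.

### Previous results

Staden and Treglown [16] proved that for all $\Delta,d,\eta$ there are $\rho,\beta>0$ with the following property. Every large $(\rho,d)$-dense graph $G$ with $\delta(G)\ge(1/2+\eta)n$ contains every $n$-vertex graph of maximum degree at most $\Delta$ and bandwidth at most $\beta n$. Ebsen, Maesaka, Reiher, Schacht and Schülke [7] replaced the minimum degree condition by inseparability. Lang and Sanhueza-Matamala [13] extended this to a wider class of hosts. All three results require bounded maximum degree.

Unbounded degrees have been treated in the setting of the original Bandwidth Theorem [3], where $H$ is $r$-colourable and $\delta(G)\ge(1-1/r+\gamma)n$.

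- Böttcher, Taraz and Würfl [4] embed spanning graphs of bounded arrangeability, bandwidth at most $\beta n$ and maximum degree at most $\sqrt n/\log n$. Bounded arrangeability is strictly stronger than bounded degeneracy. They asked for a version for degenerate graphs, and suggested that the degree bound might be improved to $o(n/\log n)$.
- Lee [14] embeds graphs of bounded degeneracy, provided that they have at most $(1-\varepsilon)n$ vertices and bandwidth at most $n^{1-o(1)}$.

For trees, Komlós, Sárközy and Szemerédi [12] allow maximum degree $cn/\log n$ with no bandwidth condition.

### New results

**Theorem 1.** *For all $D\in\mathbb N$ and $d,\mu>0$ there are $\rho,\beta>0$ and $n_0$ such that the following holds for $n\ge n_0$. Every $(\rho,d)$-dense, $\mu$-inseparable graph on $n$ vertices contains every $D$-degenerate graph $H$ on $n$ vertices with bandwidth at most $\beta n$ and $\Delta(H)\le\beta n/\log n$.*

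Theorem 1 contains the main theorems of [16] and [7]. It says more even for bounded degrees, since $\rho$ and $\beta$ no longer depend on $\Delta(H)$. With the bandwidth bound of [2], it shows that these hosts contain every spanning planar graph of maximum degree at most $n^{c}$, for some $c=c(d,\mu)>0$.

**Theorem 2.** *For all $D\in\mathbb N$, $r\ge2$ and $\gamma>0$ there are $\beta>0$ and $n_0$ such that the following holds for $n\ge n_0$. Every $n$-vertex graph with minimum degree at least $(1-1/r+\gamma)n$ contains every $r$-colourable, $D$-degenerate graph $H$ on $n$ vertices with bandwidth at most $\beta n$ and $\Delta(H)\le\beta n/\log n$.*

This answers both questions from [4].

In both theorems the order $n/\log n$ is optimal, by the example in [12]. For fixed $p<1$, the random graph $G(n,p)$ typically has no dominating set of size $c\log n$, where $c=c(p)>0$. So it does not contain a spanning forest of $\lfloor c\log n\rfloor$ nearly equal stars. This forest has maximum degree and bandwidth $O(n/\log n)$.

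Section 5 shows that for degenerate graphs, unlike bounded-degree graphs, the bandwidth condition cannot be dropped even in quasirandom hosts.

### Method

We combine dependent random choice (see [8]) with a random greedy embedding. Controlling such an embedding by high moments and a change of measure is an idea from Lee's proof of the Burr–Erdős conjecture [15]. See [5, 6] for recent work on that non-spanning problem.

As in the proof of the Blow-up Lemma [11], we set aside buffer vertices and finish with Hall's theorem. As in [1], we control candidate sets through their pairwise intersections. We do not use any blow-up lemma.

The main additional observation is that the moment recursion is a contraction. Large constants arise where different pieces of $H$ are connected, but their effect dies out within bounded distance in $H$. By the bandwidth condition, they affect only $o(n)$ vertices.

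## 2. A general criterion

For a set or tuple $Q$ of vertices of $G$, let $N(Q)$ be its **common** neighbourhood, with $N(\emptyset)=V$. An *$r$-clique* is an **ordered** $r$-tuple of pairwise adjacent vertices. Two $r$-cliques are *flip-connected* if they are joined by a sequence of $r$-cliques in which consecutive terms differ in at most one coordinate. For fixed $r\ge2$, put
$$\omega(u,v)=n^{1-r}\cdot\#\{(r-1)\text{-cliques in }N(u,v)\}\in[0,1].$$

We work with sequences of graphs whose order $n$ tends to infinity. Such a sequence is *$r$-admissible* if there is $\kappa\in(0,1)$ with the following three properties.

**(T)** For every $\zeta\in(0,1)$ there is $C\ge1$ such that, for large $n$, there is a probability distribution $\sigma$ on the $r$-cliques satisfying:

- $\sigma$ is symmetric, that is, invariant under permuting coordinates;
- $\kappa n^{-r}\le\sigma(K)\le Cn^{-r}$ for every $r$-clique $K$;
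- the first coordinate equals any given vertex with probability at most $(1+\zeta)/n$.

**(F)** For every $\eta>0$ there is $s\in\mathbb N$ such that, for large $n$, all but $\eta n^{2r}$ pairs $(K,K')$ of $r$-cliques are *$s$-linked*. This means that $K$ and $K'$ are flip-connected in $G[K\cup K'\cup S]$ for at least $n^s/s$ tuples $S\in V^s$.

**(E)** For large $n$, every $X\subseteq V$ satisfies $\sum_{u\in X,\,v\notin X}\omega(u,v)\ge\kappa|X|(n-|X|)$.

**Theorem 3.** *Fix $D\ge1$ and $r\ge2$. Let $G$ run through an $r$-admissible sequence. Let $H$ run through $r$-colourable, $D$-degenerate graphs of the same orders, with bandwidth $o(n)$ and maximum degree $o(n/\log n)$. Then $H\subseteq G$ for large $n$.*

If Theorem 1 or 2 failed, there would be a sequence of counterexamples with $n\to\infty$ and $\rho,\beta\to0$. So both follow from Theorem 3 and the next two lemmas. For Theorem 1 we take $r=D+1$, since $D$-degenerate graphs are $(D+1)$-colourable.

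**Lemma 4.** *For fixed $d,\mu>0$, a sequence of $(o(1),d)$-dense, $\mu$-inseparable graphs is $r$-admissible for every $r\ge2$.*

*Proof.* We use two known facts about such sequences. Both hold for large $n$.

(a) [7, Lemma 2.1] For all $j$ and $\alpha>0$ there is $c(j,\alpha)>0$ such that every set of at least $\alpha n$ vertices contains at least $c(j,\alpha)n^j$ $j$-cliques.

(b) [7, Lemma 3.1] For every $\alpha>0$ there are $M$ and $\xi>0$ with the following property. If $K,K'$ are disjoint $r$-cliques with $|N(K)|,|N(K')|\ge\alpha n$, then for some $j\le M$ there are at least $\xi n^j$ $r$-th powers of paths that begin with $K$, end with $K'$ and have $j$ other vertices.

*Property (T).* Consider the symmetric weightings of the $r$-cliques with all weights in $[n^{-r},Cn^{-r}]$ such that the cliques starting at any one vertex have total weight at most $1/n$. The constant weighting $n^{-r}$ is one of them. Choose one of maximum total weight. This total is at most $1$.

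Let $U$ be the set of vertices at which the bound $1/n$ is not attained. By maximality, every clique in $U$ has weight $Cn^{-r}$. If $C>1/c(r,\zeta/2)$, then (a) gives $|U|<\zeta n/2$. So the total weight is at least $1-\zeta/2$, and normalising gives $\sigma$.

*Property (F).* Let $\alpha=\eta/3$. In any set $W$, fewer than $\alpha n$ vertices have fewer than $d\alpha n/2$ neighbours in $W$, since otherwise these vertices would span too few edges. Applying this to the common neighbourhoods of $(r-1)$-cliques shows that all but $\alpha n^r$ of the $r$-cliques have at least $d\alpha n/2$ common neighbours. So (b) applies to all but $\eta n^{2r}$ pairs.

All $r$-cliques in $K_{r+1}$ are flip-connected: the unused vertex can be flipped into any coordinate, and three flips transpose two coordinates. Hence the ends of the $r$-th power of a path are flip-connected within it. Any $s\ge\max(M,1/\xi)$ now works.

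*Property (E).* We claim that for some constant $c>0$, every $X$ satisfies
$$\sum_{u\in X,\,v\notin X}|N(u,v)|=\sum_z|N(z)\cap X|\,|N(z)\setminus X|\ \ge\ cn|X|(n-|X|).$$
We may assume $|X|\le n/2$. For $|X|\le\mu n/4$ the claim follows from $\delta(G)\ge\mu n/2$.

If the claim fails, then along a subsequence there are sets $X$ with $\mu n/4\le|X|\le n/2$ for which the sum is $o(n^3)$. Then $\sum_z\min(|N(z)\cap X|,|N(z)\setminus X|)=o(n^2)$. Let $X'$ be the set of $z\in X$ for which the first term attains the minimum. This set spans $o(n^2)$ edges, so $|X'|=o(n)$. It follows that $e(X,V\setminus X)=o(n^2)$, contradicting inseparability.

By the claim, at least $(c/2)|X|(n-|X|)$ pairs $u\in X$, $v\notin X$ have $|N(u,v)|\ge cn/2$. By (a), each of them has $\omega(u,v)\ge c(r-1,c/2)$. ∎

**Lemma 5.** *For fixed $\gamma>0$, a sequence of graphs with $\delta(G)\ge(1-1/r+\gamma)n$ is $r$-admissible.*

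*Proof.* Any $r$ vertices have at least $\gamma n$ common neighbours. Choosing cliques greedily gives $\omega(u,v)\ge\gamma^{r-1}$ for all $u,v$, which proves (E).

*Property (F).* Put $s_1=0$ and $s_j=j-1+2s_{j-1}$. We prove the following by induction on $j\le r$. If $Q$ is a tuple of $r-j$ vertices and $K,K'$ are $j$-cliques in $N(Q)$, then $K,K'$ are flip-connected in $G[K\cup K'\cup S]$ for at least $(\gamma n)^{s_j}$ tuples $S\in N(Q)^{s_j}$.

The case $j=1$ is trivial. For $j>1$, write $K=(u,K_0)$ and $K'=(u',K_0')$. There are at least $(\gamma n)^{j-1}$ choices of a $(j-1)$-clique $K''$ in $N(Q,u,u')$. Connect $K_0$ to $K''$ inside $N(Q,u)$, flip $u$ to $u'$, and connect $K''$ to $K_0'$ inside $N(Q,u')$. This completes the induction, and the case $j=r$ gives (F).

*Property (T).* We sample, in the spirit of [10]. Let $s$ be a large multiple of $r$, and choose $u_1,\dots,u_s\in V$ independently and uniformly. Let $J$ be the graph on $[s]$ in which $ij$ is an edge when $u_iu_j\in E$. Split an initial part of $[s]$ into $\lfloor\gamma s/(2r)\rfloor$ fixed $r$-sets, and take as *tiles* those that are cliques of $J$.

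By Hoeffding's inequality, $\delta(J)\ge(1-1/r+\gamma/2)s$ with probability at least $1-\zeta/2$. In that case the rest of $J$ has order divisible by $r$ and minimum degree at least $(1-1/r)$ times its order. It therefore has a $K_r$-factor by the Hajnal–Szemerédi theorem [9], and we add the cliques of this factor as tiles.

Order each tile uniformly at random. Give an $r$-clique $K$ of $G$ the weight $r/s$ times the expected number of tiles mapped to $K$ by $i\mapsto u_i$. This weighting is symmetric, and its weights lie between $(\gamma/4)n^{-r}$ and $s^rn^{-r}$. The cliques starting at a given vertex have weight at most $1/n$, and the total weight lies in $[1-\zeta/2,1]$. Normalising gives $\sigma$. ∎

## 3. Anchors

Let $J^{(t)}$ be obtained from a graph $J$ by replacing each vertex by an independent set consisting of that vertex and $t$ *clones*, and each edge by a complete bipartite graph. The next lemma is a standard supersaturation statement.

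**Lemma 6.** *Let $J$ have $N$ vertices, let $\eta\in(0,1)$, and put $c=\eta^{(t+1)^N}$. For every $n$-vertex graph $G$, all but $\eta n^N$ homomorphisms $J\to G$ have at least $cn^{tN}$ extensions to homomorphisms $J^{(t)}\to G$.*

*Proof.* Let $\mathcal B\subseteq V^N$ be the set of exceptions, and suppose $|\mathcal B|>\eta n^N$. By $N$ applications of Jensen's inequality, at least $cn^{(t+1)N}$ elements of $(V^{t+1})^N$ have all their transversals in $\mathcal B$. Each of these is a homomorphism of $J^{(t)}$ extending a member of $\mathcal B$. But the number of such extensions is less than $n^N\cdot cn^{tN}$. ∎

Fix $t$. An *anchor* is a tuple $T=(T^1,\dots,T^r)\in(V^t)^r$ whose *parts* satisfy $T^i\subseteq N(T^j)$ for all $i\ne j$. It is an anchor *for* the clique $(v_1,\dots,v_r)$ if also $v_i\in N(T^j)$ for all $i\ne j$.

Anchors $T,\tilde T$ are *compatible* if $T^i\subseteq N(\tilde T^j)$ for all $i\neq j$. An *$\ell$-chain* from $T$ to $T'$ is a sequence of anchors $T_1,\dots,T_\ell$ such that consecutive terms of $T,T_1,\dots,T_\ell,T'$ are compatible. This is a blown-up version of the backbone graph of [3].

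**Lemma 7.** *Assume (F). For all $t$ and $\eta\in(0,1)$ there are $\ell$ and $c_1\in(0,1)$ such that the following holds for large $n$. Among the quadruples $(K,T,K',T')$ in which $T$ is an anchor for $K$ and $T'$ is an anchor for $K'$, all but $\eta n^{2r(t+1)}$ admit at least $c_1n^{rt\ell}$ $\ell$-chains from $T$ to $T'$.*

*Proof.* Take $s$ from (F) for $\eta/2$, and put $N=2r(t+1)+s$ and $\ell=N^r$. For $\mathbf v\in V^N$, let $J_{\mathbf v}$ be the graph on $[N]$ in which $ij$ is an edge when $v_iv_j\in E$. Apply Lemma 6 to every graph on $[N]$. This gives $c_1>0$ such that all but $\eta n^N/(2s)$ tuples $\mathbf v$ have at least $c_1n^{t\ell N}$ extensions to homomorphisms of $J_{\mathbf v}^{(t\ell)}$. Call these tuples *extendable*.

For all but $\eta n^{N-s}$ quadruples there is then an $S\in V^s$ such that $\mathbf v=(K,T,K',T',S)$ is extendable and $K,K'$ are flip-connected in $G[K\cup K'\cup S]$. Indeed, at most $\eta n^{N-s}/2$ quadruples have $K,K'$ not $s$-linked, and every other failing quadruple gives at least $n^s/s$ non-extendable tuples.

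Fix such a $\mathbf v$. Indices representing the same vertex are twins in $J_{\mathbf v}$, so the index tuples of $K$ and $K'$ are flip-connected in $J_{\mathbf v}$. Take a shortest flip sequence between them and pad it by repetitions to $F_1,\dots,F_\ell$. Split the clones of each index into $\ell$ groups of size $t$. Given an extension of $\mathbf v$, let $T_a^j$ be the image of the $a$-th group of clones of the $j$-th entry of $F_a$.

Since $F_a$ and $F_{a+1}$ differ in at most one coordinate, $T_a$ and $T_{a+1}$ are compatible. Also $T_1$ is compatible with $T$, and $T_\ell$ with $T'$. Each chain arises from at most $n^{t\ell N-rt\ell}$ extensions, which gives the required count. ∎

## 4. Proof of Theorem 3

We first give each vertex of $H$ a home cluster in a regular partition of $G$, and part of an anchor. We then embed all of $H$ except an independent set $B$ by a random greedy process. Almost every vertex lands in its home, and the anchors ensure that there is room for the others. Finally we match $B$ to the unused vertices.

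### 4.1. Constants

Let $\kappa$ witness admissibility. Put
$$q=\frac1{10r},\quad\alpha=\frac{\kappa}{8r},\quad p=\frac{q\alpha}{8},\quad b=\frac p{8D},\quad\zeta=\frac{p^{4D}b\kappa^2}{80},\quad t=32D,\quad t'=rt+4D.$$
Take $C$ and $\sigma$ from (T) for this $\zeta$, and put $\eta_0=\zeta^2/(2rC)$. Let $c$ be given by Lemma 6 for $K_r$, $t$ and $\eta_0/2$. Put
$$\delta=\frac{\eta_0}{2r^2},\quad M=2\delta^{-t'},\quad\theta=\frac pM,\quad A_0=\frac2{c^2}\Big(\frac2\theta\Big)^{8D},\quad A=12A_0.$$

Choose $\tau>0$ sufficiently small in terms of all these constants, and then $\varepsilon>0$ sufficiently small in terms of $\tau$. Next choose $L$ sufficiently large in terms of $\varepsilon$ and the bound in Szemerédi's regularity lemma. Finally let $n\to\infty$. Let $h=o(n)$ be a positive integer bounding the bandwidth of $H$.

### 4.2. Clusters

Take an $\varepsilon$-regular partition $V_0,V_1,\dots,V_k$ of $G$ with $k\ge1/\varepsilon$, where $|V_0|\le\varepsilon n$ and the *clusters* $V_1,\dots,V_k$ have size $m$. Two clusters are *joined* if they form an $\varepsilon$-regular pair of density at least $\delta$. Let $G'$ be the spanning subgraph formed by the edges between joined clusters. It misses at most $\delta n^2$ edges of $G$, and hence at most $\eta_0n^r/2$ of the $r$-cliques.

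Let $\mathcal K_0$ be the set of $r$-cliques of $G'$ that have at least $cn^{rt}$ anchors in $G'$. By Lemma 6, at most $\eta_0n^r$ of the $r$-cliques of $G$ lie outside $\mathcal K_0$.

Call a cluster *usable* if at most $\zeta mn^{r-1}$ cliques outside $\mathcal K_0$ start in it. The other clusters cover at most $\eta_0n/\zeta\le\zeta n$ vertices. Let $\mathcal K$ consist of the members of $\mathcal K_0$ that meet only usable clusters. Then
$$\text{at most }r\zeta mn^{r-1}\text{ cliques outside }\mathcal K\text{ start in any usable cluster.}\tag{1}$$

At most $(2r\eta_0/\zeta)n^r=\zeta n^r/C$ cliques lie outside $\mathcal K$, so $\sigma(\mathcal K)\ge1-\zeta$. Let $\sigma'$ be $\sigma$ conditioned on $\mathcal K$. It is symmetric, and $\kappa n^{-r}\le\sigma'(K)\le2Cn^{-r}$ for $K\in\mathcal K$. Each coordinate equals a given vertex with probability at most $(1+3\zeta)/n$.

### 4.3. Homes and anchors

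Fix a proper colouring $\chi:V(H)\to[r]$. At least $n/2$ vertices of $H$ have degree at most $4D$. So we may assume that colour $1$ contains a set $B$ of $\lceil5qn\rceil$ such vertices. Choose $B_1\subseteq B$ of size $\lfloor bn\rfloor$, and let $N_1$ be the set of vertices with a neighbour in $B_1$. Then $|N_1|\le pn/2$.

Give each $x\in V(H)$ the *weight* $\nu(x)=1+\deg_H(x)$. The total weight is at most $3Dn$. An interval $I$ of the bandwidth order has weight at most $3D(|I|+2h)$. Split this order into nearly equal intervals $I_1,\dots,I_L$, called *segments*. Each has weight at most $4Dn/L$.

Independently for each $i\in[L]$, draw $K_i$ from $\sigma'$, and then draw $T_i$ uniformly from the anchors for $K_i$ in $G'$. The *type* of a clique is the $r$-tuple of clusters containing its entries. For $x\in I_i$, the *type* of $x$ is the type of $K_i$, and the *home* $W_x$ of $x$ is the $\chi(x)$-th cluster of that type. All homes are usable.

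Let $f$ be one of the functions $1$, $\nu$, $\mathbf 1_{V(H)\setminus B}$, $\mathbf 1_{N_1}$, $\mathbf 1_{B_1}$. The sum of $f$ over the vertices of a given colour and type is a sum of $L$ independent variables in $[0,4Dn/L]$. By Chebyshev's inequality, with probability at least $0.9$ all these sums are within $\varepsilon m/(rk^r)$ of their means. In that case the following hold.

**(H1)** Each cluster is home to at most $(1+4\zeta)m$ vertices, of total weight at most $4Dm$. At most $(1-4q)m$ of them lie outside $B$, and at most $pm$ lie in $N_1$.

**(H2)** For every set $\mathcal T$ of types, the set $B_1(\mathcal T)$ of vertices of $B_1$ with type in $\mathcal T$ has size at least $|B_1|\,\sigma'(\text{type}\in\mathcal T)-\varepsilon n$.

Each pair $(K_i,T_i)$ takes any given value with probability at most $(2C/c)n^{-r(t+1)}$. Apply Lemma 7 with $\eta=c^2/(40C^2L)$ to obtain $\ell$ and $c_1$. Let $\mathcal E$ be the event that for every $i<L$ there are at least $c_1n^{rt\ell}$ $\ell$-chains from $T_i$ to $T_{i+1}$. Then $\mathbb P(\mathcal E)\ge0.9$.

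We can therefore **fix** $K_1,\dots,K_L$ so that (H1) and (H2) hold and $\mathcal E$ has conditional probability at least $1/2$. From now on, homes and types are deterministic.

The anchors remain random. Draw $T_1,\dots,T_L$ conditioned on $\mathcal E$, and then draw a uniformly random $\ell$-chain from $T_i$ to $T_{i+1}$ for each $i<L$.

For $i<L$, split the last $\ell h$ vertices of $I_i$ into $\ell$ *short blocks* of length $h$. The rest of each segment is a *long block*. Give the long block of $I_i$ the anchor $T_i$, and give its short blocks the anchors of the chain, in order. Every edge of $H$ lies within a block or joins two consecutive blocks, and consecutive blocks have compatible anchors.

Say that a random element of $V^j$ has *density at most $\Lambda$* if it takes each value with probability at most $\Lambda n^{-j}$. By construction:

**(H3)** The anchors of any one or two long blocks have joint density at most $2/c^2$. All the anchors together have density at most $\Lambda_1=2(cc_1)^{-L}$.

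For $x\in V(H)$, define the following.

- $T_x$ is the $\chi(x)$-th part of the anchor of the block containing $x$.
- $S_x$ is the list of the parts $T_y$ with $y\in N_H(x)$, where each combination of block and colour is listed once. It has at most $3rt$ entries and uses no part of colour $\chi(x)$.
- If $x$ is in a short block, then $U_x=V$. If $x$ is in a long block and has type $(W^1,\dots,W^r)$, then $U_x$ is the union of the clusters joined to every $W^j$ with $j\ne\chi(x)$.

These definitions give
$$W_x\subseteq U_x\qquad\text{and}\qquad T_x\subseteq U_x\cap N(S_x).\tag{2}$$

### 4.4. The embedding process

For a union of clusters $X$, put
$$X^+=\Big\{v\in V:\sum_{u\in X}\omega(u,v)\ge\kappa|X|/2\Big\}.$$
Let $\mathcal F$ consist of all the sets $X^+\setminus X$, together with all sets $U\cap N(Q)$, where $U$ is $V$ or a union of clusters and $|Q|\le3rt+4D$. This family has polynomial size.

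Assign each vertex of $G$ independently to one of the sets $P_0$, $P_1$ and $R_j$ $(j\ge1)$, with probabilities $1-2q$, $q$ and $q2^{-j}$ respectively. By Chernoff's bound we can fix an outcome with the following property.

**(P)** If a member of $\mathcal F$ has expected intersection at least $n^{1/3}$ with one of these sets, then the actual intersection has at least $1-q$ times the expected size.

Order $V(H)$ by taking a degeneracy order of $H-B$, followed by $B$. The *parents* of a vertex are its earlier neighbours. Every vertex has at most $4D$ parents, and no parent lies in $B$.

After drawing the anchors, we define $\varphi:V(H)\setminus B\to V$ in this order. Once the parents of a vertex $x\in V(H)$ have been mapped, let $Q_x$ be the list consisting of $S_x$ and the images of those parents. Put
$$C_x=U_x\cap N(Q_x),\qquad C_x'=C_x\cap W_x,\qquad w(x)=n/|C_x|.$$
We always choose $\varphi(x)\in C_x$, so $\varphi$ is a homomorphism. If $y$ is a parent of $x$, then $\varphi(y)\in N(S_y)\subseteq N(T_x)$. Together with (2), this shows that always
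$$T_x\subseteq C_x.\tag{3}$$
In particular $C_x\ne\emptyset$. The *level* of $x$ is the integer $j\ge1$ with $2^{j-1}\le w(x)<2^j$.

Put $P(x)=P_1$ if $x\in N_1$, and $P(x)=P_0$ otherwise. A vertex of $G$ is *free* if it has not yet been chosen under Rule 1 or Rule 2 below. For $x\notin B$ of level $j$, choose $\varphi(x)$ by the first rule that applies.

1. If $C'_x\cap P(x)$ has at least $\theta m$ free vertices, choose one of them uniformly.
2. If $C_x\cap R_j$ has at least $q4^{-j-1}n$ free vertices, choose one of them uniformly.
3. Otherwise choose a vertex of $C_x$ uniformly.

Let $\pi_x$ be the average of the uniform distributions on $V$ and on $W_x$. Since $4^{j+1}\le16w(x)^2$ and $\theta\le q/16$, each rule satisfies
$$\mathbb P(\varphi(x)=v\mid\text{history})\le\frac2\theta\,w(x)^2\,\pi_x(v)\qquad\text{for all }v\in V.\tag{4}$$

### 4.5. Moments

Put $a(x)=\mathbb E\,w(x)^{16D}\ge1$. A maximum over the empty set is taken to be $1$. Let $\mathbb E^*$ denote expectation in the *reference model*. In this model, every anchor entry is uniform in $V$, every $\varphi(y)$ has distribution $\pi_y$, and all these variables are independent.

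**Lemma 8.** *Let $Y\subseteq V(H)\setminus B$ with $|Y|\le8D$. Let $f\ge0$ be a function of $\varphi|_Y$ and of a list of anchors whose joint density is at most $\Lambda$. Then*
$$(\mathbb Ef)^2\le\Lambda\,(2/\theta)^{8D}\;\mathbb E^*[f^2]\;\max_{y\in Y}a(y).$$

*Proof.* Modify the process by drawing $\varphi(y)$ from $\pi_y$, independently of the history, whenever $y\in Y$. Keep the distribution of the anchors. Keep all other transition probabilities as functions of the history, extending them arbitrarily to histories that were impossible before. Write $\mathbb E'$ for expectation in the modified process.

In the modified process, the variables $\varphi(y)$ with $y\in Y$ are independent of each other and of the anchors. Hence $\mathbb E'[f^2]\le\Lambda\,\mathbb E^*[f^2]$.

Let $\lambda$ be the likelihood ratio of the original process to the modified one. By (4), $\lambda\le\prod_{y\in Y}(2/\theta)w(y)^2$ on every outcome of the original process. Hölder's inequality gives
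$$\mathbb E'[\lambda^2]=\mathbb E\lambda\le(2/\theta)^{8D}\max_{y\in Y}a(y).$$
Now apply the Cauchy–Schwarz inequality to $\mathbb Ef=\mathbb E'[f\lambda]$. ∎

Fix $x\in V(H)$. Let $f=w(x)^{16D}$ if $T_x\subseteq C_x$, and $f=0$ otherwise. By (3), $\mathbb Ef=a(x)$. In the reference model, $T_x$ is independent of $C_x$. So, given $C_x$, the event $T_x\subseteq C_x$ has probability $(|C_x|/n)^{32D}$. Hence $\mathbb E^*[f^2]\le1$.

Put $A_1=\Lambda_1(2/\theta)^{8D}$. Lemma 8 and (H3) give
$$a(x)^2\le A_1\max_{y\text{ parent of }x}a(y).\tag{5}$$
By induction along the order, $a(x)\le A_1$ for all $x$.

The constant $A_1$ depends on $L$, so we need a better bound for most vertices. If $x$ and all its neighbours lie in one long block, then (5) holds with $A_0$ in place of $A_1$. Induction on $g$ therefore gives
$$a(x)\le A_0A_1^{2^{-g}}$$
whenever the ball of radius $g$ about $x$ in $H$ lies in one long block.

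Fix a constant $g$ with $A_1^{2^{-g}}\le2$. Call $x$ *deep* if the ball of radius $g+1$ about $x$ lies in one long block. Deep vertices and their parents satisfy $a(\cdot)\le2A_0$. The vertices that are not deep lie in at most $L$ intervals of length $O(h)$, so their total weight is $o(n)$.

Thus $\sum_xa(x)\le3A_0n$. By Markov's inequality, with probability at least $3/4$,
$$\sum_{x\in V(H)}w(x)^4\le An.\tag{6}$$

### 4.6. The candidate sets are evenly distributed

For $Z\subseteq V$, call $x\in V(H)$ *$Z$-fair* if $x$ is deep, $|C_x'|\ge m/M$, and
$$|C'_x\cap Z|\ge\Big(\frac{|Z\cap W_x|}{m}-\tau\Big)|C'_x|.$$

**Lemma 9.** *With probability at least $3/4$, the following holds simultaneously for all $Z\subseteq V$: the vertices that are not $Z$-fair have total weight at most $\tau n$.*

*Proof.* Let $W$ be a cluster. Let $Q$ be a list of at most $2t'$ vertices, all lying in clusters joined to $W$. Call $Q$ *typical for $W$* if
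$$|N(Q)\cap W|=(1\pm\sqrt\varepsilon)\,m\prod_{v\in Q}d_v,$$
where $d_v$ is the density between $W$ and the cluster of $v$. If the entries of $Q$ are chosen independently and uniformly from prescribed clusters joined to $W$, then $Q$ is atypical with probability at most $4t'\varepsilon$. This follows by applying regularity to one entry at a time.

Let $x$ be deep. Then $Q_x$ has at most $t'$ entries, and $C'_x=N(Q_x)\cap W_x$. Each entry of $Q_x$ lies in $U_y$ for some neighbour $y$ of $x$ in the same long block. So each entry lies in a cluster joined to $W_x$, whichever rules were used.

Call $x$ *good* if it is deep and $Q_x$ is typical for $W_x$. Call an ordered pair $(x,y)$ with $W_x=W_y$ *good* if $x$ and $y$ are deep, lie in different segments, and the concatenation $Q_xQ_y$ is typical for $W_x$.

Let $x,y$ be deep vertices with the same home in different segments. In the reference model, the entries of $Q_xQ_y$ are independent, and each is uniform in its cluster once that cluster is given. Apply Lemma 8 to the indicator of the event that all entries lie in clusters joined to $W_x$ and the list is atypical. This shows that $(x,y)$ fails to be good with probability at most $A_0\sqrt{8t'\varepsilon}$. The same bound holds for a single deep vertex.

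Give the pair $(x,y)$ weight $\nu(x)\nu(y)$. By (H1), the pairs with a common home have total weight at most $12D^2nm$. The pairs within a segment have weight at most $12D^2n^2/L\le\varepsilon nm$. The pairs containing a vertex that is not deep have weight $o(nm)$. By Markov's inequality, with probability at least $3/4$ both of the following hold:

- the vertices that are not good have weight at most $\varepsilon^{1/3}n$;
- the pairs with a common home that are not good have weight at most $\varepsilon^{1/3}nm$.

Assume both. Every good $x$ has $|C'_x|\ge m/M$. For good $x$, define the function $f_x=(m/|C_x'|)\mathbf 1_{C'_x}-1$ on $W_x$. Use the inner product given by the uniform distribution on each cluster. For good vertices $x,y$ with the same home,
$$\langle f_x,f_y\rangle=\frac{m|C'_x\cap C'_y|}{|C'_x||C'_y|}-1.$$
This is always at most $M$, and it is at most $4\sqrt\varepsilon$ if the pair is good.

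Now let $Z\subseteq V$. Let $E_i$ be the set of good vertices with home $V_i$ that are not $Z$-fair. Each $x\in E_i$ has $\langle f_x,\mathbf 1_{Z\cap V_i}\rangle<-\tau$. Let $e_i$ be the weight of the pairs with home $V_i$ that are not good. By Cauchy–Schwarz,
$$\tau^2\nu(E_i)^2\le\Big\|\sum_{x\in E_i}\nu(x)f_x\Big\|^2\le4\sqrt\varepsilon\,\nu(E_i)^2+Me_i.$$
So $\nu(E_i)^2\le2M\tau^{-2}e_i$, and
$$\Big(\sum_i\nu(E_i)\Big)^2\le k\cdot2M\tau^{-2}\varepsilon^{1/3}nm\le(\tau n/2)^2.$$
Adding the weight of the vertices that are not good proves the lemma. ∎

### 4.7. A martingale

This is the only step that uses the bound on $\Delta(H)$.

For $v\in V$ and $z\in N_1$, let $p_v(z)$ be the probability that $\varphi(z)\in N(v)$, given the history just before $z$ is mapped. Put
$$\xi_v(z)=\begin{cases}\mathbf 1[\varphi(z)\in N(v)]/p_v(z)&\text{if }p_v(z)\ge p,\\ 1&\text{otherwise.}\end{cases}$$
This variable lies in $[0,1/p]$ and has conditional mean $1$.

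Fix $v$ and a set $\mathcal T$ of types. Consider the sum $\sum_{y\in B_1(\mathcal T)}\prod_z\xi_v(z)$, where the product is over the neighbours $z$ of $y$ mapped so far. This is a martingale starting at $|B_1(\mathcal T)|$. Mapping $z$ changes it by at most $p^{-4D}\deg_H(z)$, and
$$\sum_z\deg_H(z)^2\le2Dn\,\Delta(H)=o(n^2/\log n).$$
There are only $O(n)$ pairs $(v,\mathcal T)$. By Azuma's inequality, with probability $1-o(1)$,
$$\sum_{y\in B_1(\mathcal T)}\ \prod_{z\in N_H(y)}\xi_v(z)\ge|B_1(\mathcal T)|-\tau n\qquad\text{for all }v\text{ and }\mathcal T.\tag{7}$$

**Fix an outcome satisfying (6), (7) and the conclusion of Lemma 9.** The rest of the proof is deterministic.

### 4.8. The map $\varphi$ is injective

For $i\in\{0,1\}$, let $Z_i$ be the set of vertices of $P_i$ that are free at the end. These vertices were free throughout the process. By (P), every cluster contains at least $(1-3q)m$ vertices of $P_0$ and at least $4pm$ vertices of $P_1$. Only Rule 1 can make these vertices non-free. So by (H1), both $Z_0$ and $Z_1$ have at least $3pm$ vertices in every cluster.

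Suppose $x\notin B$ is both $Z_0$-fair and $Z_1$-fair. Then $|C'_x\cap Z_i|\ge pm/M=\theta m$ for $i=0,1$, so $x$ was mapped by Rule 1. Hence
$$\text{at most }2\tau n\text{ vertices were mapped by Rule 2 or Rule 3.}\tag{8}$$
By (6) and Cauchy–Schwarz, the sum of $w(x)^2$ over these vertices is at most $\sqrt{2\tau A}\,n\le qn/16$. So for each $j$, at most $q4^{-j-1}n$ of them have level $j$.

Now let $x\in V(H)$ be any vertex, and let $j$ be its level. By (6), $w(x)\le(An)^{1/4}$. Hence $q2^{-j}|C_x|\ge qn/(2w(x)^2)\ge n^{1/3}$, and (P) gives
$$|C_x\cap R_j|\ge\tfrac12q2^{-j}|C_x|\ge2q4^{-j-1}n.$$
A vertex of $R_j$ stops being free only when Rule 2 is applied to a vertex of level $j$. Therefore, even at the end of the process,
$$C_x\cap R_j\text{ has at least }q4^{-j-1}n\ge\frac{qn}{16w(x)^2}\text{ free vertices.}\tag{9}$$
So Rule 3 was never used, and $\varphi$ is an embedding of $H-B$.

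### 4.9. Embedding $B$

Let $Y$ be the set of unused vertices of $G$, so that $|Y|=|B|$. Say that $v\in V$ *suits* $y\in B$ if $\varphi(N_H(y))\subseteq N(v)$. Every vertex of $C_y$ suits $y$. Since $B$ is independent, it remains to find a perfect matching between $B$ and $Y$ consisting of suitable pairs.

**Lemma 10.** *Let $X$ be a union of usable clusters with $|X|\ge\sqrt\tau\,n$. Then every $v\in X^+$ suits at least $5\zeta|X|$ vertices of $B$ whose home lies in $X$.*

*Proof.* Let $\mathcal T$ be the set of types $(W^1,\dots,W^r)$ with $W^1\subseteq X$ and $|N(v)\cap W^j|\ge\alpha m$ for all $j\ge2$.

Since $v\in X^+$, at least $\kappa|X|n^{r-1}/2$ of the $r$-cliques start in $X$ and have all their other entries in $N(v)$. By (1), at most $r\zeta|X|n^{r-1}$ of them lie outside $\mathcal K$. At most $\alpha n$ neighbours of $v$ lie in clusters $W$ with $|N(v)\cap W|<\alpha m$. So at most $r\alpha|X|n^{r-1}$ of the remaining cliques have type outside $\mathcal T$.

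This leaves at least $\kappa|X|n^{r-1}/4$ members of $\mathcal K$ with type in $\mathcal T$. Hence $\sigma'(\text{type}\in\mathcal T)\ge\kappa^2|X|/(4n)$. By (H2), the right side of (7) is at least $b\kappa^2|X|/8$. Each product in (7) is at most $p^{-4D}$. So at least $p^{4D}b\kappa^2|X|/8=10\zeta|X|$ vertices $y\in B_1(\mathcal T)$ have a nonzero product. They have colour $1$, so their homes lie in $X$.

Put $Z=Z_1\cap N(v)$, and discard those $y$ that have a neighbour which is not $Z$-fair. By Lemma 9 and the definition of weight, this discards at most $\tau n\le5\zeta|X|$ vertices.

Let $z$ be a neighbour of a remaining vertex $y$. Then $z\in N_1$ and $\chi(z)\neq1$. As $z$ is deep, it has the same type as $y$, so $|N(v)\cap W_z|\ge\alpha m$. By (P) and (H1), $|Z\cap W_z|\ge4pm-pm=3pm$. Fairness now gives
$$|C'_z\cap Z|\ge p|C'_z|\ge\theta m.$$
All vertices of $Z$ were free when $z$ was mapped. So Rule 1 applied to $z$, and $p_v(z)\ge p$. Since $\xi_v(z)\ne0$, it follows that $\varphi(z)\in N(v)$. Thus $v$ suits $y$. ∎

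We now verify Hall's condition. Let $B'\subseteq B$, and let $\Gamma$ be the set of vertices of $Y$ that suit some member of $B'$. Suppose for a contradiction that $|\Gamma|<|B'|$.

By (6), some $y\in B'$ has $w(y)^4\le An/|B'|$. So (9) gives
$$|B'|>|\Gamma|\ge\frac{qn}{16}\sqrt{\frac{|B'|}{An}},\qquad\text{and hence}\qquad|B'|>\frac{q^2n}{256A}\ge3\sqrt\tau\,n.$$

Let $X$ be the union of the usable clusters containing at most $\tau m$ vertices of $Y\setminus\Gamma$. Let $B_X$ be the set of vertices of $B$ whose home lies in $X$. For $y\in B'$, the set $C'_y$ is disjoint from $Y\setminus\Gamma$. So every $(Y\setminus\Gamma)$-fair vertex of $B'$ lies in $B_X$, and
$$|\Gamma|<|B'|\le|B_X|-|B_X\setminus B'|+\tau n.\tag{10}$$
Since $|B_X|\le(1+4\zeta)|X|$ by (H1), this implies $|X|\ge\sqrt\tau\,n$.

By (H1) and (8), the embedding $\varphi$ uses at most $(1+4\zeta)|X|-|B_X|+2\tau n$ vertices of $X$. All but at most $\tau n$ of the unused vertices of $X$ lie in $\Gamma$. Therefore
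$$|\Gamma\cap X|\ge|B_X|-4\zeta|X|-3\tau n.$$
Subtracting this from (10) gives
$$|\Gamma\setminus X|+|B_X\setminus B'|<4\zeta|X|+4\tau n\le5\zeta|X|.\tag{11}$$
By (11) and Lemma 10, every vertex of $X^+$ suits some member of $B'$. So $X^+\cap Y\subseteq\Gamma$.

*Case 1: $n-|X|\le\kappa n/4$.* For any $v\in V$, property (E) applied to $\{v\}$ gives
$$\sum_{u\in X}\omega(u,v)\ge\kappa(n-1)-\kappa n/4\ge\kappa|X|/2.$$
So $X^+=V$ and $\Gamma=Y$. This contradicts $|\Gamma|<|B'|\le|Y|$.

*Case 2: $n-|X|>\kappa n/4$.* Property (E) applied to $X$ gives
$$|X^+\setminus X|\ge\kappa(n-|X|)/2\ge\kappa^2n/8.$$
By (P), at least $q\kappa^2n/32$ of these vertices lie in $R_1$. By (8), at most $2\tau n$ vertices of $R_1$ are used. Hence $|\Gamma\setminus X|\ge q\kappa^2n/64\ge5\zeta n$, contradicting (11).

So Hall's condition holds, and $\varphi$ extends to an embedding of $H$ into $G$. This proves Theorem 3, and with it Theorems 1 and 2. ∎

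## 5. The bandwidth condition in quasirandom hosts

Let $e(X,Y)$ count the adjacent ordered pairs in $X\times Y$. Suppose that $G$ has linear minimum degree and that $e(X,Y)\ge d|X||Y|-\rho n^2$ for all $X,Y\subseteq V$. If $\rho$ is small in terms of $\Delta$ and the other parameters, then $G$ contains every spanning graph of maximum degree $\Delta$, with no bandwidth condition. This observation of Glock and Joos is recorded in [16, Section 9]. It becomes false when maximum degree is replaced by degeneracy, even if the degrees grow arbitrarily slowly.

**Proposition 11.** *For every $\rho>0$ there is $\Delta$ such that the following holds for infinitely many $n$. There is an $n$-vertex graph $G$ with $\delta(G)\ge n/3$ and $e(X,Y)\ge|X||Y|/2-\rho n^2$ for all $X,Y$ that does not contain some $2$-degenerate $n$-vertex graph of maximum degree $\Delta$.*

*Proof.* Assume $\rho<1/10$, and fix $j$ large in terms of $\rho$. The graph $G$ has equal *main* classes $V_{a,s}$, for $a\in\mathbb F_2^j$ and $s\in\mathbb F_2$. It also has nearly equal classes $W_f$, one for each function $f:\mathbb F_2^j\to\mathbb F_2$, of total size $(\rho/4+o(1))n$. So $|W_f|\ge c_0n$ for some $c_0=c_0(\rho)>0$.

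Join distinct vertices of $V_{a,s}$ and $V_{a',s'}$ when $a\cdot a'=s+s'$. Join $W_f$ completely to $V_{a,f(a)}$ for every $a$. Every vertex is joined to half of the main classes, so $\delta(G)\ge n/3$. The matrix $\big((-1)^{a\cdot a'+s+s'}\big)$ has order $2^{j+1}$ and operator norm $2^{j/2+1}$, which gives the bound on $e(X,Y)$. Note that no vertex has neighbours in both $V_{a,0}$ and $V_{a,1}$.

Put $c=c_02^{-j-1}$. For a sufficiently large $\Delta\ge4/c_0$, take a $\Delta$-regular expander $F$ on $N$ vertices in which any two disjoint sets of size at least $cN$ are joined by an edge. Obtain $H$ by subdividing each edge of $F$ once. Then $H$ is $2$-degenerate and has $n=N(1+\Delta/2)$ vertices.

Suppose that $H$ embeds in $G$. Since $N\le c_0n/2$, each $W_f$ contains at least $c_0n/2$ subdividing vertices. Together these have at least $c_0n/\Delta\ge c_0N/2$ neighbours in $V(F)$. So for every $f$, some class $V_{a,f(a)}$ contains at least $cN$ vertices of $F$.

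As this holds for every $f$, there is an $a$ for which both $V_{a,0}$ and $V_{a,1}$ contain at least $cN$ vertices of $F$. Some edge of $F$ joins these two sets. Its subdividing vertex has neighbours in both classes, a contradiction. ∎
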